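# Exact Cover, Matching and Hamiltonicity over First-Order Definable Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seven of Karp's problems are known to be undecidable on structures definable over equality. We show that four are $\Pi^0_1$-complete and three are $\Sigma^1_1$-complete. For exact cover, we determine which bounds on set size and atom dimension restore decidability. In particular, perfect matching in definable graphs is EXPTIME-complete.

## 1. Introduction

An exact cover by two-element sets is a perfect matching. For finite inputs this is the tractable case of an NP-complete problem, and we ask whether anything of that survives on infinite inputs described by first-order formulas. Two examples show what an algorithm has to cope with. Throughout, $\mathbb A$ is a countably infinite set of *atoms*.

**Example 1.1.** Take two adjacent vertices $x_a,y_a$ for each atom $a$, and a vertex $c$ adjacent to all of them. Every finite set of vertices is covered by some matching. Yet there is no perfect matching: if $c$ is matched to one of $x_a,y_a$, the other is stranded.

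**Example 1.2.** Now add all edges $x_ay_b$. Any finite set of atoms spans an odd number of vertices, so no such finite piece has a perfect matching. The whole graph has one: enumerate the atoms, match $c$ to $y_{a_0}$, and match $x_{a_i}$ to $y_{a_{i+1}}$. This matching is necessarily not definable.

Our starting point is the work of Healy and Klin [HK26], who classified Karp's problems [Kar72] on definable structures. They proved seven of them undecidable, by reductions from domino tiling. Their basic instances of exact cover use two atoms per point and four atoms per set, and their reduction to 3D matching brings the size of the sets down to three. They do not determine the degrees of the undecidable problems, nor treat sets of size two.

Degrees are known for some larger classes of structures. Hamiltonicity is $\Sigma^1_1$-complete for recursive graphs [Har91], and for automatic graphs [KL10], which include the definable ones. Matchings in arbitrary countable graphs were characterised by Steffens [Ste77] through finite and infinite augmenting paths. We use such paths too, but his criterion quantifies over all matchings and is not an algorithm. Decision procedures for constraint satisfaction [KKOT15] and linear programming [GHL25] over atoms search for definable solutions, which Example 1.2 rules out here.

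We sharpen the classification of [HK26] in two ways. All completeness claims refer to many-one reductions.

**Theorem 1.3.** *On definable structures:*

- *CNFSat, ExactCover, HittingSet and 3DMatching are $\Pi^0_1$-complete;*
- *0-1-ILP, DirectedHamiltonicity and UndirectedHamiltonicity are $\Sigma^1_1$-complete.*

Thus the $\Sigma^1_1$-hardness of Hamiltonicity needs no structure beyond equality.

For the second result, let ExactCover$(k,p,q)$ be the restriction to instances where each set has at most $k$ elements, each point depends on at most $p$ atoms, and each set depends on at most $q$ atoms. The value $\infty$ imposes no restriction.

**Theorem 1.4.** *For $k,p,q\in\mathbb N\cup\{\infty\}$, the problem ExactCover$(k,p,q)$ is $\Pi^0_1$-complete if $k\ge3$, $p\ge2$ and $q\ge3$, and decidable otherwise. Moreover, ExactCover$(2,\infty,\infty)$ is EXPTIME-complete.*

The main work is the case $k=2$, in Section 4.

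## 2. Preliminaries: definable structures

We use the setting and input representation of [HK26, Secs. 2 and 7]; see [Boj] for background. A *definable set* is given by a finite union of expressions $\{e\mid \bar x\in\mathbb A,\ \varphi\}$. Here $e$ is a variable or another such union, and $\varphi$ is a first-order formula over equality. Free variables are assigned finitely many atoms, the *parameters*.

We treat parameters as constants and remove them from $\mathbb A$. So permutations fix them, supports omit them, and every instance is *equivariant*, that is, invariant under all permutations of $\mathbb A$. A *$T$-permutation* is one that fixes $T\subseteq\mathbb A$ pointwise. We need the following standard facts.

- Every element $x$ of a definable set has a least finite support $\operatorname{supp}(x)$, whose size is the *dimension* of $x$. The image $\pi(x)$ depends only on the restriction of $\pi$ to $\operatorname{supp}(x)$. Hence injections $\mathbb A\to\mathbb A$ also act on definable sets, and preserve equivariant relations.
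- For finite $T$, every finite power of a definable set has finitely many orbits under $T$-permutations.
- If $Y$ is finite and $x\in Y$, then $\operatorname{supp}(x)\subseteq\operatorname{supp}(Y)$.
- Equality and membership between values of expressions are described by computable first-order formulas. Equality, membership and least supports can be computed in PSPACE [HK26, Sec. 7.1].

For a definable set $V$ and a finite $T\subseteq\mathbb A$, the *level* of $T$ is
$$L_T=\{v\in V\mid \operatorname{supp}(v)=T\}.$$
Levels are finite and of bounded size. An injection $f$ maps $L_T$ bijectively onto $L_{f(T)}$.

## 3. Undecidable problems

### 3.1. Exact cover

**Problem 3.1** (ExactCover$(k,p,q)$).
**Input:** A definable set $X$ of points of dimension at most $p$, and a definable family $\mathcal S$ of subsets of $X$, each of size at most $k$ and dimension at most $q$.
**Question:** Does some subfamily of $\mathcal S$ partition $X$?

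A *tile* over a finite set $C$ of colours is a quadruple $t=(t_{\sf N},t_{\sf E},t_{\sf S},t_{\sf W})\in C^4$. A *tiling* places tiles on a grid so that touching sides agree. Whether a finite tile set $\mathcal T$ tiles $\mathbb Z^2$ is $\Pi^0_1$-complete [Ber66].

As in [HK26], we build a grid on the atoms and let spare sets absorb the unused pairs. To save an atom, we cut each square along a diagonal. Given $\mathcal T$, let $X$ consist of the following points, for distinct atoms $a,b$ and colours $\gamma$:

- $z(a)$, and $o_{e,\gamma}(a)$, $i_{e,\gamma}(a)$, $m_e(a,b)$ for $e\in\{h,v\}$;
- $\ell_e(a,b)$ and $u_e(a,b)$ for $e\in\{h,v,d\}$.

For distinct $a,b,c$, the family $\mathcal S$ contains:

- *idle sets* $\{m_e(a,b),\ell_e(a,b),u_e(a,b)\}$ for $e\in\{h,v\}$, and $\{\ell_d(a,b),u_d(a,b)\}$;
- *$e$-arcs* $\{m_e(a,b),o_{e,\gamma}(a),i_{e,\gamma}(b)\}$, from $a$ to $b$ and of colour $\gamma$;
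- *lower triangles* $\{\ell_h(a,b),\ell_v(b,c),\ell_d(a,c)\}$;
- *upper triangles* $\{u_v(a,b),u_h(b,c),u_d(a,c)\}$;
- for each $t\in\mathcal T$, a *label set*, consisting of $z(a)$ and all points $o_{e,\gamma}(a)$, $i_{e,\gamma}(a)$ except
$$o_{h,t_{\sf E}}(a),\quad i_{h,t_{\sf W}}(a),\quad o_{v,t_{\sf N}}(a),\quad i_{v,t_{\sf S}}(a).$$

**Lemma 3.2.**

(a) *An exact cover determines a tile $t_a$ for each atom $a$, and commuting permutations $h,v$ of $\mathbb A$. The chosen $h$-arc from $a$ leads to $h(a)$ and has colour $(t_a)_{\sf E}$. For each $a$, the map $(x,y)\mapsto t_{h^xv^y(a)}$ is a tiling.*

(b) *Identify $\mathbb A$ with $\mathbb Z^2$. Every tiling arises from an exact cover in which $h,v$ are the unit shifts.*

*Proof.* (a) The point $z(a)$ selects one label set, and so a tile $t_a$. The four omitted points can only be covered by arcs. So for $e\in\{h,v\}$, every atom has exactly one outgoing and one incoming $e$-arc, with the colours its tile prescribes. This defines $h$ and $v$.

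The point $m_e(a,b)$ shows that its idle set is chosen exactly when $b\ne e(a)$. Hence each of $\ell_e(a,b)$ and $u_e(a,b)$ is covered by a triangle exactly when $b=e(a)$.

Fix $a$ and let $b=h(a)$. The point $\ell_h(a,b)$ lies in a chosen lower triangle on some $(a,b,c)$, so $c=v(b)$. This triangle excludes the idle set containing $\ell_d(a,c)$. So $u_d(a,c)$ lies in a chosen upper triangle on some $(a,b',c)$, which gives $b'=v(a)$ and $c=h(b')$. Thus $vh=hv$, and the claim about tilings follows.

(b) Choose the labels and arcs given by the tiling, and both triangles of every unit square. Each horizontal, vertical or north-east diagonal edge lies in exactly one triangle of each kind. Idle sets cover the remaining points. ∎

**Theorem 3.3.** *ExactCover$(3,2,3)$ is $\Pi^0_1$-hard.*

*Proof.* Only the label sets are too large, and we split them with the ring gadget familiar from 3D matching. For each label set $\{y_j\mid j\in\mathbb Z_n\}$, introduce new points $r_j,r'_j$ of dimension one. Replace the label set by the sets $\{r_j,r'_j,y_j\}$ and $\{r'_j,r_{j+1}\}$. An exact cover uses either all sets of the first kind and none of the second, or the reverse. This simulates choosing or omitting the label set, so Lemma 3.2 applies. ∎

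### 3.2. Hitting set, satisfiability, 3D matching

These three problems ask, respectively, for a set meeting each member of a family exactly once, for a valuation satisfying a family of possibly infinite clauses, and for a subset of $R\subseteq A\times B\times C$ that projects bijectively onto each factor.

**Theorem 3.4.** *ExactCover, HittingSet, CNFSat and 3DMatching are $\Pi^0_1$-complete.*

*Proof.* Domino tiling many-one reduces to all four [HK26, Sec. 3].

For the upper bound, each problem asks for a subset of a definable set. Represent that subset by one relation on atoms for each set-builder expression, recording which valuations give selected elements. Since equality and membership are first-order expressible, being a solution is a computable first-order sentence $\psi$ about these relations and the parameters.

By the Löwenheim–Skolem and completeness theorems, a solution exists exactly when $\psi$ is consistent with the axioms that the domain is infinite and the parameters are distinct. This is a $\Pi^0_1$ condition. ∎

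### 3.3. 0-1 integer linear programming

The remaining three problems are in $\Sigma^1_1$, because the elements of an instance can be enumerated and being a solution is an arithmetical property. For hardness we use the following problem, which is $\Sigma^1_1$-complete [Har85].

**Problem 3.5** (RecurringDomino).
**Input:** A finite tile set $\mathcal T$ over $C$, and $t^0\in\mathcal T$.
**Question:** Is there a tiling of a quadrant with $t^0$ occurring infinitely often in the bottom row?

Introduce new colours $\square,*,\mathsf{wait},\mathsf{go}$. For $\gamma\in C$ and $\delta\in\{\mathsf{wait},\mathsf{go}\}$, add to $\mathcal T$:

- a copy $t^*$ of $t^0$ whose south colour is $*$;
- the *blank* $(\square,\square,\square,\square)$ and the *corner* $(\square,\mathsf{go},\square,\square)$;
- *wall tiles* $(\square,\gamma,\square,\square)$;
- *floor tiles* $(\gamma,\mathsf{wait},\square,\delta)$ and $(*,\mathsf{go},\square,\delta)$.

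Apply the construction of Lemma 3.2 to this larger tile set. Then add one point $\star$, of dimension zero, to $X$ and to every label set of the corner. Call the result $(X,\mathcal S)$.

The $h$-arc of colour $\mathsf{wait}$ from $a$ to $b$ is called a *link* and written $\lambda(a,b)$. An *infinite chain* in an exact cover is a sequence of distinct atoms $a_0,a_1,\dots$ with all $\lambda(a_j,a_{j+1})$ chosen.

**Lemma 3.6.**

(a) *If $(\mathcal T,t^0)$ is a positive instance, then $(X,\mathcal S)$ has an exact cover whose links form disjoint finite paths on $\mathbb A$.*

(b) *If $(X,\mathcal S)$ has an exact cover without infinite chains, then $(\mathcal T,t^0)$ is a positive instance.*

*Proof.* (a) Put the recurring tiling on the positions $x,y\ge1$, and replace $t^0$ by $t^*$ in its bottom row. Put the corner at the origin, matching floor and wall tiles along the positive axes, and blanks elsewhere. Apply Lemma 3.2(b). The point $\star$ is covered once. All links lie along the floor, where the colour $\mathsf{go}$ interrupts them infinitely often.

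(b) The point $\star$ gives an atom $a$ labelled by the corner. Consider the tiling $(x,y)\mapsto t_{h^xv^y(a)}$. By induction on $x$, every position $(x,0)$ with $x\ge1$ carries a floor tile. By induction on $y$, all positions above these carry tiles from $\mathcal T\cup\{t^*\}$, with $t^*$ possible only for $y=1$.

In particular $h^x(a)\neq a$ for $x\ge1$, so the atoms $h^x(a)$ are distinct. As there is no infinite chain, infinitely many of these floor tiles have east colour $\mathsf{go}$. Each of them has $t^*$ above it. Replacing $t^*$ by $t^0$ gives a recurring tiling. ∎

**Problem 3.7** (0-1-ILP).
**Input:** A definable system of linear equations with integer coefficients.
**Question:** Is there a 0-1 valuation under which every equation has finitely many nonzero terms and holds?

**Theorem 3.8.** *0-1-ILP is $\Sigma^1_1$-complete.*

*Proof.* Use variables $z_Y$ for $Y\in\mathcal S$, together with $r_{ab},r'_{ab},s_{abc},s'_{abc}$ indexed by atoms. For all $x\in X$, all atoms $a$ and all atoms $b\ne c$, require
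$$\sum_{Y\ni x}z_Y=1,\qquad r_{aa}=1,\qquad \sum_{b'} r_{ab'}-\sum_{b'} r'_{ab'}=0,$$
$$r_{ab}+z_{\lambda(b,c)}-r_{ac}+s_{abc}+s'_{abc}=1.$$
The first equation describes an exact cover. The last can be satisfied by a choice of $s,s'$ exactly when $r_{ab}=z_{\lambda(b,c)}=1$ implies $r_{ac}=1$. So $r_{ab}=1$ whenever $b$ is reachable from $a$ along chosen links. The third equation allows only finitely many such $b$, which excludes infinite chains.

Conversely, take the cover from Lemma 3.6(a), and let both $r$ and $r'$ describe reachability along links. ∎

### 3.4. Hamiltonicity

**Problem 3.9** ((Un)DirectedHamiltonicity).
**Input:** A definable (un)directed graph.
**Question:** Is there a two-way infinite path that visits every vertex exactly once?

**Theorem 3.10.** *Both problems are $\Sigma^1_1$-complete, as are their variants for one-way infinite paths.*

*Proof.* We begin with one-way paths in directed graphs. We use the gadget of [HK26, Sec. 3.3], but wire the gadgets of links so that a chain traps the path.

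Each $Y\in\mathcal S$ comes with a definable listing $x_1,\dots,x_n$ of its points. Its gadget has new vertices $p_j,q_j,r_j$ for $0\le j\le n$, and edges
$$p_j\leftrightarrow q_j\leftrightarrow r_j\quad(0\le j\le n),\qquad p_j\to r_{j-1},\quad r_{j-1}\to x_j\to p_j\quad(1\le j\le n).$$
The graph consists of $X$, all gadgets, a start vertex $s$, and a vertex $w_a$ for each atom. We single out two kinds of vertices:

- *entries:* all $w_a$, the vertex $r_n$ of every gadget, and the vertex $p_0$ of every non-link gadget;
- *exits:* $s$, all $w_a$, the vertex $p_0$ of every gadget, and the vertex $r_n$ of every non-link gadget.

Add an edge from each exit to each entry different from it. For the gadget of $\lambda(a,b)$, also add $w_a\to p_0$ and $r_n\to w_b$.

Consider a Hamiltonian path. It starts at $s$, which has no incoming edge. Each triple is traversed either *forwards*, as $p_jq_jr_j$, or *backwards*, as $r_jq_jp_j$.

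Let $j\ge1$. If triple $j$ is backward, then $p_j$ must be followed by $r_{j-1}$, so triple $j-1$ is backward. If triple $j-1$ is backward, then $r_{j-1}$ must be preceded by $p_j$, so triple $j$ is backward. Each gadget therefore has a single direction. In a forward gadget, $x_j$ must be visited between $r_{j-1}$ and $p_j$. Every point is entered from exactly one gadget, and that gadget is forward. So the forward gadgets form an exact cover.

A forward gadget of $\lambda(a,b)$ must be entered from $w_a$ and left to $w_b$. An infinite chain would thus give a tail of the path that avoids all non-link gadgets. This is impossible, as there are infinitely many of them. Lemma 3.6(b) applies.

Conversely, take the cover from Lemma 3.6(a). Partition the vertices other than $s$ into finite paths as follows:

- each maximal path of links $a_0,\dots,a_m$, possibly with $m=0$, gives a path from $w_{a_0}$ to $w_{a_m}$ through forward gadgets;
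- every other chosen set gives its forward traversal;
- every set not chosen gives its backward traversal.

Each of these paths leads from an entry to an exit. Concatenating them after $s$ gives a Hamiltonian path.

For two-way paths, add an infinite clique with edges from all its vertices to $s$. No edge enters the clique from outside. So a two-way Hamiltonian path consists of the clique followed by a one-way Hamiltonian path of the old graph, and every such one-way path extends in this way.

For undirected graphs, use Karp's splitting. Replace each vertex $v$ by a path $v_{in}v_{mid}v_{out}$, and each edge $u\to v$ by $u_{out}v_{in}$. Up to reversal, a two-way Hamiltonian path traverses every triple from $v_{in}$ to $v_{out}$. In the one-way case $s_{in}$ has degree one, so the path starts there and the same holds. ∎

## 4. Decidability from alternating paths

We now consider sets of size at most two. Call a two-element set an edge and a singleton a *loop*. Graphs and matchings may contain loops, and a loop covers its vertex.

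**Problem 4.1** (PerfectMatching).
**Input:** A definable graph $G=(V,E)$, possibly with loops.
**Question:** Can $V$ be partitioned into edges and loops of $G$?

Fix $d\ge1$ bounding the dimension of vertices, and put
$$\operatorname{out}(T)=\{v\in V\mid\operatorname{supp}(v)\not\subseteq T\}.$$
For a graph $H$ on a subset of $V$ and a finite $N\subseteq\mathbb A$, let $H_N$ be the finite subgraph induced by the vertices with support contained in $N$.

The plan is to match each level internally, allowing certain virtual edges and loops. A virtual edge in $L_T$ is a promise that its ends can be covered by rearranging $\operatorname{out}(T)$. The rearrangement may make further promises. We show that a consistent system of promises exists exactly when $G$ has a perfect matching, and that $3d$ fresh atoms suffice to check each promise.

### 4.1. Removing levels

**Lemma 4.2.** *If $G$ has a perfect matching, then so does any graph obtained from $G$ by deleting finitely many levels.*

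*Proof.* We first show that for every nonempty level $L_T$ there is a matching $P^T$ that covers $L_T$, covers every level it meets, and meets no $L_{T'}$ with $T'\subsetneq T$.

A matching defines a graph on the nonempty levels, in which two levels are adjacent if one of its edges meets both. This graph has degree at most the maximal size of a level. Call a matching an *$r$-patch* at $T$ if, with distances measured in its own graph:

- it covers all levels within distance $r$ of $L_T$;
- each of its members meets one of those levels;
- it meets no $L_{T'}$ with $T'\subsetneq T$.

Such patches exist for every $r$. Let $k=|T|$, fix a perfect matching $M$, and take a set of $n$ atoms. This set has $O(n^{k-1})$ subsets of size below $k$, and only $O(n^{k-1})$ levels lie within $M$-distance $r+1$ of their levels. It has $\binom nk$ subsets of size $k$. So for large $n$, the level of some $k$-set is at distance more than $r+1$ from the levels of all its proper subsets. (For $k=0$ this is vacuous.) Restrict $M$ to an $r$-patch at that set, and move the set onto $T$ by a permutation.

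For fixed $r$, the $r$-patches at $T$ have bounded size, so they form finitely many orbits under $T$-permutations. Every $(r+1)$-patch restricts to an $r$-patch. König's lemma gives a compatible sequence of orbits. Choosing representatives one after another gives an increasing sequence of patches, whose union is $P^T$.

Now enumerate the nonempty levels that are not deleted. We build a matching in stages. At each stage it covers a union of levels, and we keep a co-infinite set $U$ of atoms containing the supports of all covered or deleted vertices.

Let $L_T$ be the first level in the enumeration not yet covered. Choose an injection $f$ that fixes $T$ pointwise, sends all other atoms outside $U\cup T$, and leaves $U\cup f(\mathbb A)$ co-infinite. Every level met by $f(P^T)$, other than $L_T$, involves an atom outside $U$. It is therefore neither covered nor deleted. Add $f(P^T)$ to the matching and $f(\mathbb A)$ to $U$. The union of all stages is the required matching. ∎

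### 4.2. Bounding the number of atoms

We use the following part of the Gallai–Edmonds theorem [LP86, Sec. 3.2]. Let $K$ be a finite loopless graph with no perfect matching. Let $D$ be the set of vertices missed by some maximum matching, and let $Z$ be the set of vertices outside $D$ with a neighbour in $D$. Then $K-Z$ has more than $|Z|$ components of odd size.

The *double* of a graph consists of two loopless copies of it, with an edge between the two copies of each looped vertex. A graph has a perfect matching exactly when its double does.

**Lemma 4.3.** *If a finite graph $K$ with loops has no perfect matching, then there is a set $Z$, invariant under all automorphisms of $K$, such that $K-Z$ has more than $|Z|$ odd components without loops.*

*Proof.* The Gallai–Edmonds set of the double is invariant under all automorphisms, including the exchange of the copies. So it consists of two copies of an invariant set $Z$. A component of $K-Z$ with a loop gives one even component in the double. A component without loops gives two copies of itself. Divide the Gallai–Edmonds inequality by two. ∎

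**Lemma 4.4.** *Let $B\subseteq L_T$ have at most two elements. Let $H$ be a graph on $B\cup\operatorname{out}(T)$ that is invariant under $T$-permutations, and in which every level contained in $\operatorname{out}(T)$ has a perfect matching. If $H_{N'}$ has a perfect matching for some finite $N'\supseteq T$, then so does $H_N$ for every $N\supseteq T$ with $|N\setminus T|=3d$.*

*Proof.* Suppose that $H_N$ has no perfect matching, and take $Z_N$ from Lemma 4.3. Both $Z_N$ and the partition of $H_N-Z_N$ into components are invariant under permutations of $N\setminus T$.

Any three vertices of $H$ can be moved into $H_N$ by a $T$-permutation. Two images in $H_N$ of the same tuple differ by a permutation of $N\setminus T$. Hence $Z_N$ extends to an invariant subset $Z$ of $H$, and the relation of being in the same component extends to an invariant relation on $H-Z$. This is an equivalence relation, because transitivity involves only three vertices. No edge joins distinct classes.

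Call a class *plain* if it has no looped vertex. If a class contains a vertex $x$ of $H_N$ and a looped vertex $y$, we can move $y$ into $H_N$ while fixing $x$. So the loopless components of $H_N-Z_N$ are exactly the nonempty traces of plain classes.

Call $B$ and the nonempty levels in $\operatorname{out}(T)$ *layers*. For a finite set $W$ of vertices, put
$$\delta(W)=\#\{\text{plain classes }C : |C\cap W|\text{ is odd}\}-|Z\cap W|.$$
If $H[W]$ has a perfect matching then $\delta(W)\le0$, since each class counted must send an edge of the matching to $Z\cap W$. Thus $\delta(L)\le0$ for every layer $L\neq B$. Also $\delta(B)\le2$ and $\delta(H_N)\ge1$.

If $W$ is a finite union of layers, then
$$\delta(W)=\sum_{L\subseteq W}\delta(L)-2\sum_{C\text{ plain}}\left\lfloor o_W(C)/2\right\rfloor, \tag{1}$$
where $o_W(C)$ is the number of layers in $W$ that $C$ meets in an odd number of vertices. Taking $W=H_N$ gives two conclusions.

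1. No plain class meets two layers of $H_N$ oddly. Otherwise $\delta(H_N)\le2-2=0$.
2. Every layer $L\ne B$ of $H_N$ has $\delta(L)=0$. Indeed, a permutation of $N\setminus T$ moves $L$ to a different layer with the same value, so $\delta(L)<0$ would again give $\delta(H_N)\le0$.

It follows that $\delta(B)=\delta(H_N)\geq 1$. Any two layers can be moved into $H_N$, so both conclusions hold for all layers of $H$. By (1), $\delta(H_{N'})=\delta(B)\ge1$ for every finite $N'\supseteq T$. So no $H_{N'}$ has a perfect matching. ∎

### 4.3. Decidability

A *block* is a subset of size one or two of a single level. It need not belong to $E$. A family of blocks is *spanning* if every level can be partitioned into its members.

Let $\mathcal B$ be an equivariant family of blocks, and let $B\subseteq L_T$ be a block. Define $H(\mathcal B,B)$ to be the subgraph of $G$ induced by $B\cup\operatorname{out}(T)$, with all members of $\mathcal B$ contained in $\operatorname{out}(T)$ added as edges or loops. Note that the vertices of $B$ can only be covered by members of $E$. Put
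$$\Psi(\mathcal B)=\{B\mid H(\mathcal B,B)\text{ has a perfect matching}\},$$
$$\Phi(\mathcal B)=\{B\mid H(\mathcal B,B)_N\text{ has a perfect matching}\},$$
where $N\supseteq T$ and $|N\setminus T|=3d$. By symmetry the choice of $N$ is irrelevant. Both operators are monotone on the finite lattice of equivariant families of blocks.

**Theorem 4.5.** *$G$ has a perfect matching if and only if the greatest fixpoint of $\Phi$ is spanning.*

*Proof.* **From a fixpoint to a matching.** Let $\mathcal B=\Phi(\mathcal B)$ be spanning, and let $M$ be a partition of $V$ into members of $\mathcal B$. We modify $M$ in stages, keeping a partition of $V$ into members of $E\cup\mathcal B$. We also keep a finite set $U$ of atoms, initially empty, such that $M$ is unchanged on every level $L_{T'}$ with $T'\not\subseteq U$.

Process the vertices in a fixed enumeration. Let $B$ be the current part containing the next vertex.

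- If $B\in E$, add the supports of its vertices to $U$.
- Otherwise $B\in\mathcal B$, say $B\subseteq L_T$. Form $N$ by adding to $T$ a set of $3d$ atoms outside $U\cup T$. On $H(\mathcal B,B)_N-B$ the current partition still agrees with $M$, so $H(\mathcal B,B)_N$ is a union of current parts. Replace these parts by a perfect matching of $H(\mathcal B,B)_N$, and add $N$ to $U$.

In both cases the vertex is now covered by a member of $E$ supported within $U$. No later stage changes that member. These members together form a perfect matching of $G$.

**From a matching to a fixpoint.** Suppose that $G$ has a perfect matching, and let $\mathcal B$ be the greatest fixpoint of $\Psi$. It is enough to show that $\mathcal B$ is spanning and that $\mathcal B\subseteq\Phi(\mathcal B)$.

Fix $T$. By Lemma 4.2, $G$ has perfect matchings $M_1$ on $L_T\cup\operatorname{out}(T)$ and $M_2$ on $\operatorname{out}(T)$. The component of $M_1\cup M_2$ containing a vertex of $L_T$ is an alternating path. It ends at another vertex of $L_T$, ends in a loop, or is infinite. So it meets $L_T$ in a block $B$. Using $M_1$ on this component and $M_2$ elsewhere gives a perfect matching of $G$ on $B\cup\operatorname{out}(T)$. Hence $B\in\Psi(\emptyset)\subseteq\mathcal B$. These blocks partition $L_T$, so $\mathcal B$ is spanning.

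Fix a partition $M$ of $V$ into members of $\mathcal B$. Take any $B\in\mathcal B$, say $B\subseteq L_T$, and a perfect matching $M'$ of $H=H(\mathcal B,B)$. The restriction of $M$ to $\operatorname{out}(T)$ is a perfect matching of $H-B$. Together with $M'$, it forms one or two disjoint alternating paths starting in $B$. Switching the restriction of $M$ along them gives a perfect matching of $H$.

We claim that an infinite path can be cut short. Let $x_0,x_1,\dots$ be such a path, with
$$x_0\in B,\qquad x_{2j}x_{2j+1}\in M',\qquad x_{2j+1}x_{2j+2}\in M.$$
Let $k$ be the least dimension that occurs on it infinitely often. Levels are finite, so the path visits infinitely many levels of dimension $k$. Choose one, $L_{T'}$, that is visited after $x_0$ and after all path vertices of smaller dimension. Let $x_j$ be the last vertex of the path in $L_{T'}$. Every later vertex has dimension at least $k$ and support different from $T'$, so it lies in $\operatorname{out}(T')$.

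The edge $x_jx_{j+1}$ joins distinct levels, so it is not a block. Therefore it belongs to $E$ and not to $M$, and $j$ is even. Take $M$ on $\operatorname{out}(T')$ and switch it along the tail $x_j,x_{j+1},\dots$. The result is a perfect matching of $H(\mathcal B,\{x_j\})$. Hence
$$\{x_j\}\in\Psi(\mathcal B)=\mathcal B.$$
Since $x_j\in\operatorname{out}(T)$, this block is a loop of $H$. We may therefore switch only along $x_0,\dots,x_j$, and cover $x_j$ by its loop. This proves the claim.

We obtain a perfect matching of $H$ that agrees with $M$ outside a finite set of vertices. Members of $M$ lie within levels, so it restricts to a perfect matching of $H_{N'}$ for some finite $N'\supseteq T$. Lemma 4.4 now gives $B\in\Phi(\mathcal B)$. ∎

Since $\Phi$ is a computable operator on a finite lattice, PerfectMatching is decidable.

## 5. Other decidable cases

The two remaining cases of Theorem 1.4 allow infinite sets. We reduce both to $\mathrm C^2$, the two-variable logic with equality and counting quantifiers, whose satisfiability problem is decidable [GOR97, PST00]. In $\mathrm C^2$ we can force a unary predicate to be infinite, by requiring an injective, non-surjective function on it. Every satisfiable sentence has a countable model.

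**Theorem 5.1.** *ExactCover$(\infty,1,\infty)$ is decidable.*

*Proof.* Up to an equivariant bijection, $X=X_0\uplus(C\times\mathbb A)$ with $X_0$ and $C$ finite. Every infinite member of $\mathcal S$ contains almost all of $\{c\}\times\mathbb A$ for some $c\in C$. So an exact cover has at most $|C|$ infinite members, and there are finitely many choices for them up to permutations. For each pairwise disjoint choice, make its support into parameters, delete the covered points, and keep only the finite sets that avoid them. We may thus assume that all members of $\mathcal S$ are finite.

Choose a representative $Y_j$ of each orbit of $\mathcal S$, with support $a_{j,1},\dots,a_{j,n_j}$. It is determined by $Y_j\cap X_0$ and the sets
$$C_{j,i}=\{c\mid(c,a_{j,i})\in Y_j\}.$$
We describe an exact cover by a structure whose elements are atoms and chosen sets, each chosen set having one type $j$. We require that:

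- there are infinitely many atoms;
- the binary relations $R_{j,i}$ are pairwise disjoint, and $R_{j,i}$ is a function from the elements of type $j$ to the atoms;
- for each $c\in C$, every atom has exactly one predecessor under the union of those $R_{j,i}$ with $c\in C_{j,i}$;
- for each $x\in X_0$, exactly one element has a type $j$ with $x\in Y_j$.

This is a $\mathrm C^2$ sentence. An element of type $j$ names the image of $Y_j$ under the renaming of $a_{j,i}$ to its $R_{j,i}$-successor. In this way countable models give exact covers, and conversely. ∎

**Theorem 5.2.** *ExactCover$(\infty,\infty,2)$ is decidable.*

*Proof.* Let $p$ bound the dimension of points in the given instance, and fix a set $K$ of $2p$ atoms. Suppose that $\mathcal C\subseteq\mathcal S$ covers exactly once every point whose support has at most two atoms outside $K$. We claim that $\mathcal C$ is an exact cover.

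Let $x$ have support $\{a_1,\dots,a_n\}$, and choose distinct $e_1,\dots,e_n\in K\setminus\operatorname{supp}(x)$. For $\varepsilon\in\{0,1\}^n$, obtain $x_\varepsilon$ from $x$ by swapping $a_i$ with $e_i$ whenever $\varepsilon_i=0$. Put
$$g(\varepsilon)=\sum_{Y\in\mathcal C}[x_\varepsilon\in Y].$$
By assumption, $g(\varepsilon)=1$ whenever $\varepsilon$ has at most two ones.

The summand for $Y$ depends only on those $\varepsilon_i$ for which $\{a_i,e_i\}$ meets $\operatorname{supp}(Y)$, and there are at most two. A nonzero summand is therefore nonzero at some $\varepsilon$ with at most two ones, so only finitely many summands are nonzero. Hence $g-1$ is a multilinear polynomial of degree at most two that vanishes at all such $\varepsilon$. It vanishes identically, and $\varepsilon=(1,\dots,1)$ proves the claim.

After making $K$ into parameters, we need only cover the points of dimension at most two. Write the orbits of these points as $x_i(\bar a)$, and the orbits of sets as $Y_j(\bar b)$, where $\bar a,\bar b$ are non-repeating tuples of length at most two. We seek relations $R_j$ on non-repeating tuples such that, for all $i$ and $\bar a$, exactly one pair $(j,\bar b)$ satisfies
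$$R_j(\bar b)\quad\text{and}\quad x_i(\bar a)\in Y_j(\bar b).$$

Membership depends only on the equalities between $\bar a$ and $\bar b$. So the number of such pairs is a finite sum, with a term for each $j$ and each equality pattern that gives membership. It suffices to express in $\mathrm C^2$ that a term is $0$, and that it is $1$.

- If all entries of $\bar b$ occur in $\bar a$, the term is given by an atomic formula. Nullary relations can be simulated by unary ones.
- If exactly one entry is outside $\bar a$, count its possible values and subtract those in $\bar a$. For example,
$$\#\{b\notin\{a_1,a_2\}\mid R_j(a_1,b)\}=\#\{b\mid R_j(a_1,b)\}-[R_j(a_1,a_2)].$$
- If two entries are outside $\bar a$, then any solution has $|R_j|\le1$, because any two pairs are avoided by some $\bar a$. Add this condition. The term is then $1$ exactly when $R_j$ is nonempty and no entry of $\bar a$ occurs in it.

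Finally, require the domain to be infinite. ∎

## 6. Complexity considerations

As in [HK26], inputs are set-builder expressions, and tuples are nested to the right so that they have linear size.

### 6.1. Upper bound

**Theorem 6.1.** *PerfectMatching is in EXPTIME.*

*Proof.* Let $d\ge1$ be the total number of variables in the input, which bounds the dimension of vertices. Fix a set $N_0$ of $4d$ atoms. Every vertex of $G_{N_0}$ arises from a valuation into the parameters, $N_0$ and $d$ further atoms. So the PSPACE operations of Section 2 compute $G_{N_0}$, with its levels, in exponential time.

An equivariant family of blocks is determined by its members in $G_{N_0}$. For each block there, the set $N$ in the definition of $\Phi$ can be chosen inside $N_0$. Start with all blocks and iterate $\Phi$ until it stabilises. There are exponentially many rounds, each with exponentially many matching tests on graphs of exponential size. Each test is done by Edmonds' polynomial-time algorithm [Edm65], applied to the double.

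One more matching test for each level in $G_{N_0}$ decides whether the fixpoint is spanning. Theorem 4.5 gives correctness. ∎

### 6.2. Lower bound

The NEXP lower bounds in [HK26] use succinctly described finite instances. That route is unlikely to work here: finite perfect matching is in quasi-NC [ST17], so its succinct version is in PSPACE. Instead we use infinitely many copies of each vertex to propagate information.

**Theorem 6.2.** *PerfectMatching is EXPTIME-hard, even for loopless bipartite graphs of dimension one.*

*Proof.* Fix a deterministic exponential-time machine and an input. Consider its computation table, of exponential height and width. The first row and the boundary columns are prescribed, and every other cell is determined by three cells in the preceding row. We may assume that rejection is signalled by a fixed symbol in a fixed cell.

A *fact* asserts that a given cell holds a given symbol. Introduce the following *rules*:

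- for each prescribed cell, a rule with no premises that concludes its content;
- for each other cell and each triple of symbols, a rule whose premises place these symbols in the three preceding cells, and which concludes the resulting content;
- a final rule with no conclusion, whose only premise is the rejecting fact.

A rule *fires* if all its premises are true. The conclusion of a firing rule is true. Every true fact $f$ is the conclusion of exactly one firing rule $\rho_f$.

Take vertices $x_{\rho,a}$ and $y_{f,a}$ for all rules $\rho$, facts $f$ and atoms $a$. Put a loop on every $y_{f,a}$. Join $x_{\rho,a}$ to:

- $y_{f,a}$, if $f$ is the conclusion of $\rho$;
- $y_{f,b}$ for all atoms $b$, if $f$ is a premise of $\rho$.

In any perfect matching, $x_{\rho_f,a}$ is matched to $y_{f,a}$ for every true $f$ and every $a$. This follows by induction on rows, since all its other neighbours belong to earlier true facts and are already taken. If the machine rejects, the vertices of the final rule therefore have no partners.

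Suppose that the machine accepts. Match $x_{\rho_f,a}$ to $y_{f,a}$ for all true $f$ and all $a$. Every remaining rule has a false premise, so each of its vertices has infinitely many unused neighbours. Match these countably many vertices greedily, and cover the remaining $y$-vertices by loops.

The double of this graph is loopless and bipartite. Encode facts and rules as bit strings of polynomial length, using two parameters as bits. The relations needed involve only binary increment, the transition table and the input word, so they have formulas of polynomial size. Each vertex contains a single atom besides the parameters. ∎

Theorem 1.3 follows from Theorems 3.4, 3.8 and 3.10. Theorem 1.4 follows from Theorems 3.3, 3.4, 5.1, 5.2, 6.1 and 6.2.

## 7. Conclusion

The seven undecidable problems of [HK26] fall into two degrees. Four have a first-order notion of solution and are equivalent to first-order satisfiability. The other three can express finiteness, through connectivity or through the convergence of a sum, and are $\Sigma^1_1$-complete.

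For exact cover, the classical boundary between sets of size two and three reappears as the boundary of decidability. Lowering any one of the three bounds in ExactCover$(3,2,3)$ gives a decidable problem, even when the other two bounds are dropped.

We have not determined the exact complexity of the two cases in Section 5. Our graphs for Hamiltonicity have dimension three, and we do not know whether two suffices. We also leave open whether perfect matching is decidable over ordered atoms, where the symmetry used in Lemma 4.4 is unavailable.
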